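\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title{The enumerative geometry of body-bar frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rigidity, realization number, Stewart--Gough platform, cross-ratio degree, homotopy continuation}
\subjclass[2020]{52C25, 14N10, 70B15, 65H14}

\begin{abstract}
We count the complex realizations of generic minimally rigid body-bar
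frameworks in dimension three. The main result is a combinatorial
formula that holds for every such framework in spherical and in
hyperbolic space. For two bodies it returns the number 40 of the
Stewart--Gough platform. The formula splits the framework into two
independent problems about M\"obius transformations, and the splitting
also gives a homotopy with one path for each realization. In Euclidean
space we prove that the formula is an upper bound, that it is exact for
an infinite family of frameworks and that it is not always exact. We
also prove the sharp lower bound $40^n$ for $n+1$ bodies.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a connected multigraph without loops, with
$V=\{0,\dots,n\}$, $n\geq1$ and $|E|=6n$. Its vertices stand for rigid
bodies and its edges for bars. We fix an order of the two ends of each
edge. Let $\Sigma=\{x\in\CC^4:\langle x,x\rangle=1\}$ be the complex
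3-sphere, and attach to each edge $e=ij$ two points $p_e,q_e\in\Sigma$
and a number $\lambda_e\in\CC$. A \emph{realization} is a tuple
$(g_i)_{i\in V}$ in $\SO_4(\CC)$ with $g_0=1$ and
\begin{equation}\label{eq:bars}
\langle g_ip_e,\,g_jq_e\rangle=\lambda_e\qquad\text{for all } e=ij\in E.
\end{equation}
Thus $p_e$ and $q_e$ are the ends of the bar in the frames of the two
bodies, and $\lambda_e$ is the cosine of its length. We write $N_S(G)$
for the number of realizations for general data. Both spherical and
hyperbolic 3-space complexify to $\Sigma$, so $N_S(G)$ is the
realization number in both geometries. The Euclidean number $N_E(G)$ is
defined in the same way, with $p_e,q_e\in\CC^3$, with $g_i$ in the
complex group $\SE_3$ of rigid motions, and with prescribed squared
lengths. The problem is to read off these numbers from the graph.

Our approach is to compare (\ref{eq:bars}) with a smaller problem on
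the projective line. For $F\subseteq E$ with $|F|=3n$ and general points
$u_e,v_e\in\PP^1$, let $m(F)$ be the number of tuples $(a_i)_{i \in V}$
in $\PGL_2$ with $a_0=1$ and
\begin{equation}\label{eq:mobius}
a_i(u_e)=a_j(v_e)\qquad\text{for all } e=ij\in F.
\end{equation}
If both ends of a bar are isotropic and $\lambda_e=0$, its equation
becomes a product of two equations of type (\ref{eq:mobius}), in two
independent sets of unknowns. No solution is lost in this
degeneration, and therefore
\begin{equation}\label{eq:main}
N_S(G)=2^n\sum_{F\subseteq E,\ |F|=3n} m(F)\,m(E\setminus F).
\end{equation}

Section~\ref{sec:general} collects the intersection theory that we
use. Formula (\ref{eq:main}) is Theorem~\ref{thm:count}, and
Section~\ref{sec:cross} computes $m(F)$ by a purely combinatorial
recursion. In Section~\ref{sec:homotopy} the degeneration is turned
into an optimal homotopy. Section~\ref{sec:euclid} treats Euclidean
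space: Theorem~\ref{thm:bounds} states that
$40^n\leq N_E(G)\leq N_S(G)$ for every minimally rigid $G$, and
Theorem~\ref{thm:exact} determines $N_E(G)$ for an infinite family.
Sections~\ref{sec:examples} and~\ref{sec:efficiency} contain examples
and a comparison with the multihomogeneous B\'ezout number.

\subsection{Applications to rigidity and kinematics}
Call $G$ \emph{tight} if every nonempty $S\subseteq V$ spans at most
$6(|S|-1)$ edges. By a theorem of Tay \cite{Tay}, a generic Euclidean
body-bar framework with $6n$ bars is infinitesimally rigid if and only
if $G$ is tight. The results below refine this criterion by counting
the realizations. In kinematic terms $G$ is a parallel mechanism with
base $0$ and $n$ moving platforms, and the realization number is the
degree of its forward kinematics problem. In particular it bounds the
number of nonsingular real assembly modes. The case $n=1$ is the
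Stewart--Gough platform, where $N_E(G)=40$ \cite{Mourrain,RV}.

Replacing each body by a complete graph gives an ordinary bar-joint
framework. In this way (\ref{eq:main}) also yields exact realization
numbers of bar-joint graphs on the 3-sphere and in Euclidean 4-space,
see Corollary~\ref{coro:cone}.

\subsection{Related work and future developments}
In dimension two, combinatorial algorithms for the realization number
of a minimally rigid graph were found by Capco et al.\ \cite{CGGKLS}
for the plane and by Gallet, Grasegger and Schicho \cite{GGS} for the
sphere. They were extended to all rigid graphs in \cite{DGSTW}. No such
algorithm is known for rigid graphs in dimension three. There one has
upper bounds \cite{BS,BES}, lower bounds and results on graph
operations \cite{DNS}, and computations for small graphs
\cite{Grasegger}. As far as we know, (\ref{eq:main}) is the first
formula that covers all minimally rigid body-bar frameworks in a
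three-dimensional geometry.

The closest earlier work is \cite{GGS}, which brought the moduli space
of pointed rational curves into the subject. The splitting of $\SO_4$
into left and right rotations is classical, and the case $n=1$ of
(\ref{eq:main}) is the known degree of $\SO_4$ \cite{BBBKR}. The
recursion for cross-ratio degrees is also known
\cite{Goldner,Silversmith}, and we include its short proof. Start
systems made of products go back to \cite{MSW}. The use of graph
orientations to express B\'ezout numbers is from \cite{BES}, and the
inequality $N_E\leq N_S$ is the body-bar form of a theorem of Dewar and
Grasegger \cite{DG}.

We do not obtain a formula for $N_E(G)$ for all $G$.
Example~\ref{ex:strict} shows that such a formula has to differ from
(\ref{eq:main}). General bar-joint graphs in dimension three also
remain open.

\section{General equations and solutions at infinity}\label{sec:general}

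Let $Y$ be an irreducible projective variety with line bundles
$L_1,\dots,L_M$. For each $k$, let $s_k(\delta_k)$ be a section of $L_k$
that depends algebraically on a parameter $\delta_k$ in an irreducible
variety. We say that the $k$th equation is \emph{void} at $y\in Y$ if
$s_k(\delta_k)$ vanishes at $y$ for every $\delta_k$.

\begin{lemma}\label{lemma:void}
Let $Z\subseteq Y$ be constructible, and suppose that at most $r$
equations are void at each point of $Z$. For general parameters, the
set of common zeros in $Z$ has dimension at most $\dim Z-M+r$. In
particular it is empty if this number is negative.
\end{lemma}
\begin{proof}
For fixed $y\in Z$, the parameters for which $y$ is a common zero form
a set of codimension at least $M-r$, since each equation has its own
parameter. This bounds the dimension of the incidence set. Now project
that set to the parameter space.
\end{proof}

If $M=\dim Y$ and there are finitely many common zeros, then each has
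positive multiplicity and the multiplicities add up to
$\int_Y\prod_k c_1(L_k)$ \cite{Fulton}. In (\ref{eq:bars}), in
(\ref{eq:mobius}) and in the Euclidean system, each equation prescribes
the value of a regular map on a product of groups, and this value is a
free parameter. By generic smoothness, all solutions in the product of
groups are therefore nonsingular for general data.

Let $K$ be a connected algebraic group, embedded as a locally closed
subvariety of $\PP^r$, with closure $\bar K$. Put $g_0=1$ and consider
\[
K^n\to K^E,\qquad (g_1,\dots,g_n)\mapsto (g_i^{-1}g_j)_{e=ij}.
\]
This is a closed embedding, because the $g_i$ can be recovered along a
spanning tree. Let $Y(K)$ be the closure of its image in $(\PP^r)^E$,
and let $h_e$ be the hyperplane class of the factor $e$.

\begin{lemma}\label{lemma:closure}
Let $\alpha_e\geq0$ be integers with sum $n\dim K$. For each $e$,
impose $\alpha_e$ general members of an irreducible family of
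hyperplanes with no base point on $\bar K$. Then the common zeros on
$Y(K)$ are finite in number and lie in $K^n$. Counted with
multiplicity, their number is $\int_{Y(K)}\prod_e h_e^{\alpha_e}$.
\end{lemma}
\begin{proof}
No equation is void anywhere. Apply Lemma~\ref{lemma:void} to $Y(K)$
and to $Y(K)\setminus K^n$, which has smaller dimension.
\end{proof}

\section{M\"obius degrees and realizations}\label{sec:count}

Write $[u,v]$ for the determinant of $u,v\in\CC^2$. We identify $\CC^4$
with $\CC^2\otimes\CC^2$ in such a way that
\begin{equation}\label{eq:form}
\langle u\otimes u',v\otimes v'\rangle=[u,v]\,[u',v'].
\end{equation}
Every element of $\SO_4$ has the form $a\otimes b$ with $a,b\in\SL_2$,
and $a\otimes b\mapsto([a],[b])$ is a surjective homomorphism
$\SO_4\to\PGL_2\times\PGL_2$ with kernel $\{\pm1\}$.

\begin{defn}
The \emph{M\"obius degree} of a set $F$ of $3n$ edges is the number
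$m(F)$ of solutions of (\ref{eq:mobius}) for general $u_e,v_e$.
\end{defn}

Embed $\PGL_2$ in $\PP(\End\CC^2)=\PP^3$. Put $X=Y(\PGL_2)$ and denote
its hyperplane classes by $\eta_e$. With $a=a_i^{-1}a_j$, equation
(\ref{eq:mobius}) is the hyperplane $[u_e,av_e]=0$. These hyperplanes
have no base point in $\PP^3$, so Lemma~\ref{lemma:closure} gives
\begin{equation}\label{eq:mF}
m(F)=\int_X\prod_{e\in F}\eta_e.
\end{equation}

\begin{thm}\label{thm:count}
For every connected loopless multigraph $G$ with $n+1$ vertices and
$6n$ edges,
\[
N_S(G)=2^n\sum_{F\subseteq E,\ |F|=3n} m(F)\,m(E\setminus F).
\]
\end{thm}
\begin{proof}
Embed $K=\SO_4$ in $\PP(\End\CC^4\oplus\CC)$ by $g\mapsto[g:1]$, and
write $[g:w]$ for a point of this space. With $g=g_i^{-1}g_j$, the bar
$e=ij$ is the hyperplane
\[
\langle p_e,gq_e\rangle-\lambda_e w=0.
\]
Since $\Sigma$ spans $\CC^4$ and $\lambda_e$ is arbitrary, these
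hyperplanes have no base point. By Lemma~\ref{lemma:closure},
$N_S(G)=\int_Y\prod_e h_e$, where $Y=Y(K)$.

On $\bar K$ we have $\langle gx,gy\rangle=w^2\langle x,y\rangle$ for all
$x,y$. Hence $g\neq0$ at every point of $\bar K$, and the linear
projection $[g:w]\mapsto[g]$ is a morphism on $\bar K$. Its image is
the Segre variety $\{[a\otimes b]\}\cong\PP^3\times\PP^3$, and on $K$
it is the homomorphism above. Applying it in every factor gives a
morphism
\[
\pi:Y\to X\times X,
\]
which extends the covering $\SO_4^n\to\PGL_2^n\times\PGL_2^n$. Thus
$\pi$ has degree $2^n$. Moreover $h_e=\pi^*(\eta_e'+\eta_e'')$, where
$\eta_e'$ and $\eta_e''$ are the pullbacks of $\eta_e$ from the two
factors. By the projection formula,
\[
N_S(G)=2^n\int_{X\times X}\prod_{e\in E}(\eta_e'+\eta_e'')
=2^n\sum_{F\subseteq E}\ \int_{X\times X}\prod_{e\in F}\eta_e'\prod_{e\notin F}\eta_e''.
\]
Since $\dim X=3n$, only the terms with $|F|=3n$ can be nonzero. They
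are given by (\ref{eq:mF}).
\end{proof}

\begin{ex}\label{ex:stewart}
A M\"obius transformation is determined by the images of three
points. For $n=1$ all M\"obius degrees are therefore 1, and
$N_S(G)=2\binom63=40$. This is also the degree of the closure of
$\SO_4$.
\end{ex}

\subsection{Reformulation in terms of cross-ratios}\label{sec:cross}
Let $P$ be a finite set with $|P|\geq3$, and let $\mathcal U$ be a list
of $|P|-3$ four-element subsets of $P$. For $U\in\mathcal U$ let
$\pi_U:\Mbar_{0,P}\to\Mbar_{0,U}\cong\PP^1$ be the forgetful map. The
\emph{cross-ratio degree}
\[
d(P,\mathcal U)=\int_{\Mbar_{0,P}}\prod_{U\in\mathcal U}\pi_U^*[\mathrm{pt}]
\]
counts the configurations of distinct points $(x_e)_{e\in P}$ on
$\PP^1$, up to projective equivalence, in which each quadruple of
$\mathcal U$ has a given general cross-ratio.

\begin{lemma}\label{lemma:cross}
If some vertex of $G$ meets fewer than three edges of $F$, then
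$m(F)=0$. Otherwise, number the edges of $F$ at each vertex as
$e_1,\dots,e_d$, and let $\mathcal U$ consist of the quadruples
$\{e_1,e_2,e_3,e_k\}$, $4\leq k\leq d$, taken over all vertices. Then
$m(F)=d(F,\mathcal U)$.
\end{lemma}
\begin{proof}
Denote the common value in (\ref{eq:mobius}) by $x_e$. Then $m(F)$ is
the number of points in a general fiber of
\[
\PGL_2^n\times(\PP^1)^F\to(\PP^1\times\PP^1)^F,\qquad
(a,x)\mapsto(a_i^{-1}x_e,\,a_j^{-1}x_e)_{e=ij}.
\]
Both sides are irreducible of dimension $6n$. It is harmless to drop
the condition $a_0=1$ and work modulo $\PGL_2$ instead. If a vertex $i$
meets at most two edges, we can vary $a_i$ while fixing the points on
these edges. Every nonempty fiber then has positive dimension, and
$m(F)=0$.

In the remaining case $|\mathcal U|=6n-3(n+1)=|F|-3$. A general fiber
avoids the proper closed subset where two of the $x_e$ coincide. A
configuration $x$ of distinct points occurs in the fiber exactly when,
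for each vertex $i$, the points $x_e$ on the edges at $i$ are
projectively equivalent to the given points at $i$. In that case $a_i$
is unique. These equivalences say that the quadruples of $\mathcal U$
have given cross-ratios, which are general.
\end{proof}

\begin{lemma}[cf.\ \cite{Goldner,Silversmith}]\label{lemma:rec}
If $|P|=3$ then $d(P,\emptyset)=1$. Otherwise choose a quadruple
$\{e_1,e_2,e_3,e_4\}$ in $\mathcal U$ and let $\mathcal U'$ be the rest
of the list. Then
\[
d(P,\mathcal U)=\sum_{P=A\sqcup B}d(A\cup\{*\},\mathcal U_A)\,d(B\cup\{*\},\mathcal U_B).
\]
Here $\mathcal U_A$ consists of the members of $\mathcal U'$ with at
least three elements in $A$, an element of $B$ being replaced by $*$,
and $\mathcal U_B$ is defined symmetrically. The sum is over the
partitions with $e_1,e_2\in A$, $e_3,e_4\in B$,
$|\mathcal U_A|=|A|-2$ and $|\mathcal U_B|=|B|-2$.
\end{lemma}
\begin{proof}
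For the chosen quadruple, take the point to be the boundary point
$e_1e_2|e_3e_4$. Its pullback is the sum of the boundary divisors
$D_{A|B}\cong\Mbar_{0,A\cup\{*\}}\times\Mbar_{0,B\cup\{*\}}$ with
$e_1,e_2\in A$ and $e_3,e_4\in B$ \cite{Keel}. On $D_{A|B}$ the map
$\pi_U$ is constant if $|U\cap A|=2$. Otherwise it is a forgetful map
of the factor that contains at least three elements of $U$. The
integral over $D_{A|B}$ vanishes unless the number of conditions on
each factor equals its dimension, and then it is the stated product.
\end{proof}

Theorem~\ref{thm:count} and these two lemmas compute $N_S(G)$ from the
graph alone.

\section{The homotopy}\label{sec:homotopy}
We now deform (\ref{eq:bars}) to a system whose solutions are indexed
by the right side of (\ref{eq:main}). Write $g_i=a_i\otimes b_i$, and
let $T_e=\langle g_ip_e,g_jq_e\rangle-\lambda_e$ be the target
equations.

\subsection{The start system}
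Choose general vectors $u_e,v_e,u_e',v_e'\in\CC^2$ and put
\[
S_e=\langle g_i(u_e\otimes u_e'),\,g_j(v_e\otimes v_e')\rangle
=[a_iu_e,a_jv_e]\,[b_iu_e',b_jv_e'],
\]
where the second equality is (\ref{eq:form}). We call the two brackets
the left and the right factor of $S_e$.

\begin{lemma}\label{lemma:start}
The solutions of $S_e=0$, $e\in E$, in $\SO_4^n$ are obtained as
follows. Choose $F$ with $|F|=3n$, a common zero in $\PGL_2^n$ of the
left factors for $F$, a common zero of the right factors for
$E\setminus F$, and one of the $2^n$ lifts of this pair. Different
choices give different solutions, and all solutions are nonsingular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:void}, at most $3n$ left factors vanish at any
point of $\PGL_2^n$, and the same holds on the right. At a solution,
exactly one factor of each $S_e$ therefore vanishes, and the vanishing
left factors form a set $F$ of size $3n$. After rescaling its rows, the
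Jacobian is block diagonal. Its two blocks are the Jacobians of the
systems (\ref{eq:mobius}) for $F$ and $E\setminus F$, which are
invertible.
\end{proof}

\subsection{Solution paths}
For $\gamma\in\CC$ with $|\gamma|=1$, consider the homotopy
\begin{equation}\label{eq:homotopy}
\gamma\tau S_e+(1-\tau)T_e=0,\qquad e\in E,\quad\tau\in[0,1],
\end{equation}
on $\SO_4^n$. The factor $\gamma$ is the usual gamma trick \cite{SW}.

\begin{thm}\label{thm:paths}
For general data and all but finitely many $\gamma$, the homotopy
(\ref{eq:homotopy}) has exactly $N_S(G)$ solution paths. They are
nonsingular on all of $[0,1]$, and they give a bijection from the start
points of Lemma~\ref{lemma:start} to the realizations of $G$.
\end{thm}
\begin{proof}
Both $S_e$ and $T_e$ extend to sections of the line bundle $h_e$ on
$Y=Y(\SO_4)$. The vectors $u\otimes u'$ span $\CC^4$ and $g\neq0$ on
the closure of $\SO_4$, so the hyperplanes $S_e$ have no base point
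there. By Lemma~\ref{lemma:closure}, neither system has a zero in
$Y\setminus\SO_4^n$, and all zeros of both systems are nonsingular.

Consider the set of $(\mu:\nu)\in\PP^1$ for which the system
$\mu S_e+\nu T_e=0$ has a zero in $Y\setminus\SO_4^n$ or a singular
zero in $\SO_4^n$. It is closed because $Y$ is projective, and it
contains neither $(1:0)$ nor $(0:1)$. Hence it is finite. Over its
complement the zeros form a finite unramified covering, and the arc
$(\gamma\tau:1-\tau)$ stays in this complement for all but finitely
many $\gamma$.
\end{proof}

\section{Euclidean space}\label{sec:euclid}
For $x\in\CC^3$ we write $|x|^2=x\cdot x$. Following \cite{Mourrain},
embed $K=\SE_3$ in $\PP^{16}$ by sending the motion $x\mapsto Rx+t$ to
\[
[w:R:t:t':\sigma]=[1:R:t:R^Tt:|t|^2].
\]
For $p\in\CC^3$ put $x(p)=Rp+t$ and $s(p)=w|p|^2+2p\cdot t'+\sigma$.
The relations $|x(p)|^2=w\,s(p)$ and $|t'|^2=w\sigma$ hold on $\bar K$.
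A bar with ends $p,q$ and squared length $\ell$ between the bodies $i$
and $j$ has the bilinear equation
\begin{equation}\label{eq:ebar}
s_i(p)\,w_j+s_j(q)\,w_i-2\,x_i(p)\cdot x_j(q)-\ell\,w_iw_j=0.
\end{equation}

A point of $\bar K$ with $w=0$ is \emph{at infinity}. At such a point
the vectors $x(p)$ span an isotropic subspace of $\CC^3$. This subspace
is either a line, which we call the \emph{direction} of the point, or
it is zero.

\begin{lemma}\label{lemma:infinity}
\begin{enumerate}
\item The points at infinity with a given direction form a set of
  dimension at most 4. Those without a direction form a set of
  dimension 2.
\item Equation (\ref{eq:ebar}), with parameters $p,q,\ell$, is void
  exactly when both bodies are at infinity and either they have the
  same direction or one of them has none.
\end{enumerate}
\end{lemma}
\begin{proof}
The set at infinity has dimension 5, and left multiplication by
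rotations permutes the conic of directions transitively. This gives the
first bound. A point without a direction has $w=0$, $R=0$, $t=0$ and
$|t'|^2=0$, and these equations define a surface. Conversely, given
nonzero isotropic vectors $u,v$, there are rotations $R_z$ with
$R_z/z\to uv^T$ as $z\to\infty$. The motions $(R_z,zt_0)$ tend to
$[0:0:0:(u\cdot t_0)v:|t_0|^2]$, and such points are dense in the
surface.

Suppose that $w_i\neq0$ and that the equation is void. Varying $\ell$
gives $w_j=0$. Since $x_i(p)$ takes all values in $\CC^3$, the
functions $x_j$ and $s_j$ vanish identically. Then all coordinates of
body $j$ are zero, which is impossible. If $w_i=w_j=0$, the equation is
$x_i(p)\cdot x_j(q)=0$, and two isotropic lines in $\CC^3$ are
orthogonal only if they coincide.
\end{proof}

Taking body $i$ to be the identity, we see that the bars form a family
of hyperplanes with no base point on $\bar K$. So
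Lemma~\ref{lemma:closure} applies, and $\deg\bar K=40$ by
\cite{Mourrain,RV}.

\begin{thm}\label{thm:bounds}
If $G$ is tight, then $40^n\leq N_E(G)\leq N_S(G)$. The lower bound is
attained for every $n$.
\end{thm}
\begin{proof}
We begin with the upper bound. Write $\CC^4=\CC o\oplus\CC^3$ with $o$
a unit vector orthogonal to $\CC^3$. For $x\in\CC^3$ let
$A(x)\in\mathfrak{so}_4$ send $o$ to $x$ and $y\in\CC^3$ to
$-(x\cdot y)o$. Take general Euclidean data. For $\epsilon\in\CC$,
replace each end $p$ of a bar by $\exp(\epsilon A(p))o$ and each motion
$(R,t)$ by $\exp(\epsilon A(t))R$, and put
$\lambda_e=1-\epsilon^2\ell_e/2$. We have
\[
\exp(\epsilon A(t))\,R\,\exp(\epsilon A(p))\,o=o+\epsilon(Rp+t)+O(\epsilon^2),
\]
and $\langle x-y,x-y\rangle=2-2\langle x,y\rangle$ on $\Sigma$. After
multiplication by $-2/\epsilon^2$, the system (\ref{eq:bars}) is thus
holomorphic in $\epsilon$, and at $\epsilon=0$ it is the Euclidean
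system. For small $\epsilon\neq0$ the map
$(R,t)\mapsto\exp(\epsilon A(t))R$ is an open embedding on any given
relatively compact open set. The implicit function theorem therefore
gives $N_E(G)$ distinct nonsingular solutions of (\ref{eq:bars}). They
persist when the data are made general, so $N_E(G)\leq N_S(G)$.

For the lower bound, let $\Pi\subset\mathbb R^E$ be six times the
spanning tree polytope of $G$. By \cite{Edmonds} it is defined by
$\alpha_e\geq0$, $\sum_e\alpha_e=6n$ and the inequalities
$\sum_{e\subseteq S}\alpha_e\leq6(|S|-1)$ for nonempty $S\subseteq V$.
Each edge of $\Pi$ is parallel to a difference $1_e-1_f$ of two unit
vectors. Since $G$ is tight, $(1,\dots,1)\in\Pi$. For an integer point
$\alpha\in\Pi$ put
\[
\nu(\alpha)=\int_{Y(K)}\prod_e h_e^{\alpha_e}.
\]
By Lemma~\ref{lemma:closure}, this is the Euclidean realization number
of the multigraph with $\alpha_e$ copies of each edge $e$. That
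multigraph is tight, so $\nu(\alpha)>0$ by Tay's theorem.

Among the integer points of $\Pi$ that minimize $\nu$, choose $\alpha$
with $\sum_e\alpha_e^2$ maximal. Suppose that $\alpha$ is not a vertex.
The smallest face containing $\alpha$ then has an edge, parallel to
some $1_e-1_f$. Put $\alpha^\pm=\alpha\pm(1_e-1_f)$. The inequalities
that are equalities at $\alpha$ remain equalities at $\alpha^\pm$. The
others have slack at least 1 and change by at most 1. Hence
$\alpha^\pm\in\Pi$, and in particular $\alpha_e,\alpha_f\geq1$. The
classes $h_e$ are nef, so the Khovanskii--Teissier inequality
\cite[\S1.6]{Lazarsfeld} gives
\[
\nu(\alpha)^2\geq\nu(\alpha^+)\,\nu(\alpha^-).
\]
By minimality and positivity, $\nu(\alpha^+)=\nu(\alpha^-)=\nu(\alpha)$.
But one of $\alpha^\pm$ has a larger sum of squares than $\alpha$, a
contradiction.

Thus $\alpha$ is a vertex, that is, a spanning tree with each edge
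taken six times. The relative positions along the edges of a tree are
independent, so $\nu(\alpha)=40^n$. This proves both the bound and its
sharpness.
\end{proof}

Let $o(G)$ be the number of orientations of $G$ in which each of the
vertices $1,\dots,n$ has indegree 6. On the product of $n$ copies of
the closure of $\SE_3$, or of $\SO_4$, the bar $ij$ is a section of the
class $H_i+H_j$. Here $H_i$ is the hyperplane class of the $i$th factor
and $H_0=0$. Both closures have degree 40, so in both cases the
multihomogeneous B\'ezout number is
\begin{equation}\label{eq:bezout}
\int\prod_{ij\in E}(H_i+H_j)=40^n\,o(G).
\end{equation}
The line bundles are globally generated, so this number bounds the
number of nonsingular solutions. In particular $N_S(G)\leq40^n\,o(G)$.

\begin{thm}\label{thm:exact}
Let $G$ be tight. Suppose that $G-0$ has maximal degree at most 4 and
that every nonempty $S\subseteq\{1,\dots,n\}$ spans at most $2|S|-2$
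edges. Then
\[
N_E(G)=N_S(G)=40^n\,o(G).
\]
\end{thm}
\begin{proof}
It is enough to show that, for general data, the equations
(\ref{eq:ebar}) have no zero in $\bar K^n$ with a body at infinity.
Indeed, then $N_E(G)=40^n\,o(G)\geq N_S(G)\geq N_E(G)$.

Divide $\bar K^n\setminus K^n$ into strata. A stratum is specified by
the set $B$ of bodies at infinity without a direction, and by the
partition $S_1,\dots,S_k$ of the other bodies at infinity according to
their direction. By Lemma~\ref{lemma:infinity}, the bodies in $S_a$
vary in a family of dimension at most $4|S_a|+1$. The stratum therefore
has codimension at least
\begin{equation}\label{eq:codim}
\sum_{a=1}^k(2|S_a|-1)+4|B|.
\end{equation}
A void bar either lies inside some $S_a$, or is an edge of $G-0$ that
meets $B$. If $k\geq1$, there are at most
$\sum_a(2|S_a|-2)+4|B|$ void bars. If $k=0$, all void bars lie inside
$B$, and there are at most $2|B|-2$ of them. In both cases their number
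is smaller than (\ref{eq:codim}). By Lemma~\ref{lemma:void} the stratum
contains no zero.
\end{proof}

Finally, let $\hat G$ be the simple graph whose vertices are the $12n$
ends of the bars, and whose edges are the bars together with all pairs
of ends on the same body. The \emph{cone} over $\hat G$ has one further
vertex, joined to all the others. In the next statement we count the
realizations that have the edge lengths of a generic one, up to all
isometries, reflections included.

\begin{coro}\label{coro:cone}
If $G$ is tight, then $\hat G$ has
\[
4^n\sum_{|F|=3n}m(F)\,m(E\setminus F)
\]
complex realizations on the 3-sphere. The cone over $\hat G$ has the
same number of realizations in Euclidean 4-space.
\end{coro}
\begin{proof}
Since $N_S(G)>0$, a generic realization of $\hat G$ determines general
data for (\ref{eq:bars}). Each body carries at least six ends, which
span $\CC^4$. The distances among them fix their position up to a
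unique element of $\mathrm O_4$. Keep body 0 fixed. Each other body may
be reflected or not, and each of these $2^n$ choices gives a system
(\ref{eq:bars}) with general data. Hence there are $2^nN_S(G)$
realizations. For the cone, place the apex at the origin and divide
each other vertex by its prescribed distance from the apex. As in
\cite{DG}, this identifies the two problems.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}\label{ex:three}
Consider three bodies, and denote a graph by its three edge
multiplicities. Four parallel edges make (\ref{eq:mobius}) unsolvable.
Three parallel edges determine $a_i^{-1}a_j$ and can be contracted, so
$m(3,3,0)=m(3,2,1)=1$. For $(2,2,2)$ the quadruples are $1234$, $3456$
and $5612$. In Lemma~\ref{lemma:rec} only $A=\{1,2,5\}$ and
$A=\{1,2,6\}$ contribute, so $m(2,2,2)=2$. Theorem~\ref{thm:count}
gives
\[
N_S(4,4,4)=4\,\bigl(6^3\cdot2\cdot2+6\cdot(4\cdot6\cdot4)\bigr)=5760.
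\]
In the same way $N_S(5,4,3)=4160$ and $N_S(5,5,2)=3200$. A tight graph
on three vertices with a sixfold edge has $N_S=1600$. These are all the
tight graphs on three vertices.
\end{ex}

\begin{ex}\label{ex:ring}
Let $G$ be a ring of six bodies, with five bars between neighbors. A
contributing set $F$ takes three bars from three of the six bundles and
two bars from the others. After contraction both $F$ and its complement
become $(2,2,2)$. Hence
\[
N_S(G)=2^5\binom63\,10^6\cdot2\cdot2=25\cdot40^5.
\]
\end{ex}

\begin{ex}
Arrange $n\geq2$ platforms in a row, with two bars between neighbors.
Join the two outer platforms to the base by five bars each and the
others by four bars each. In an orientation counted by $o(G)$, the two
bars of each pair have opposite directions. Theorem~\ref{thm:exact}
gives $N_E(G)=2^{n-1}40^n$. For $n=2$ this agrees with the value 3200
in Example~\ref{ex:three}.
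\end{ex}

\begin{ex}\label{ex:strict}
The Euclidean number can be smaller than the spherical one. Let $n=5$,
and call body 1 the hub and bodies $2,\dots,5$ the leaves. Join the hub
to the base by two bars. Join each leaf to the base by five bars and to
the hub by two. This graph is tight, and $o(G)=16$.

In (\ref{eq:main}), each leaf has four edges in one of the sets $F$ and
$E\setminus F$, and three in the other. Three edges determine the
transformation of the leaf and impose nothing on the hub. Four edges
prescribe one cross-ratio, which defines a surface in the space $\PP^3$
of the hub. This surface is a plane for the 20 choices with three edges
to the base, and a quadric for the 10 choices with two. Four edges to
the base are unsolvable. Neither family of surfaces has a base point,
so the degrees multiply and each leaf has total weight
$20+2\cdot10=40$. The four leaves and the two bars from the hub to the
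base give six conditions on the hub, three on each side. Therefore
\[
N_S(G)=2^5\binom63\,40^4=16\cdot40^5=40^5\,o(G).
\]

Now consider the equations (\ref{eq:ebar}) on $\bar K^5$, and the
strata in the proof of Theorem~\ref{thm:exact}. Every void bar joins
the hub to a leaf. If the hub is at infinity without a direction and
$j\leq4$ leaves are at infinity, there are $2j$ void bars and the
codimension is at least $4+j\geq2j$. If the hub has a direction, each
leaf with void bars adds at least 2 to the codimension. By
Lemma~\ref{lemma:void}, the set of zeros in $\bar K^5$ is finite for
general data.

It contains a point at infinity. Indeed, the surface of points without
a direction meets the two hyperplanes that join the hub to the base.
The set at infinity, of dimension 5, meets the five hyperplanes that
join a leaf to the base. With the bodies at such points, the remaining
eight bars are void. By (\ref{eq:bezout}), $N_E(G)<40^5\,o(G)=N_S(G)$.
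\end{ex}

\section{Efficiency}\label{sec:efficiency}
A natural alternative to (\ref{eq:homotopy}) is a multihomogeneous
homotopy on the product of the closures of the groups. It follows
$40^n\,o(G)$ paths. Table~\ref{tab:paths} compares the two path counts
for Examples~\ref{ex:three} and~\ref{ex:ring}, with the base chosen to
minimize $o(G)$. The second column is also the upper bound for $N_E(G)$
given by Theorem~\ref{thm:bounds}. The entries are exact values of the
formulas above; we have not implemented the homotopy.

\begin{table}[ht]
\caption{Number of paths.}\label{tab:paths}
\begin{tabular}{lll}
\hline
Graph & Theorem~\ref{thm:paths} & Multihomogeneous\\
\hline
Three bodies, $(5,5,2)$ & 3200 & 3200\\
Three bodies, $(5,4,3)$ & 4160 & 4800\\
Three bodies, $(4,4,4)$ & 5760 & 9600\\
Ring of six bodies & $25\cdot40^5$ & $2500\cdot40^5$\\
\hline
\end{tabular}
\end{table}

The start points come from the systems (\ref{eq:mobius}), which have
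half as many unknowns as (\ref{eq:bars}). These systems are much
smaller than the target problem. For the ring of six bodies, for
instance, each contributing system has two solutions.

\end{document}
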